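\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Proy{\mathbb{P}}
\def\ep{\varepsilon}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\hf{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Superprojectors for all superfields in $D=10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose every ten dimensional superfield, with any Lorentz indices and any number of supersymmetries, into irreducible massive representations of super Poincar\'e. In general a superspin occurs several times and Casimir operators cannot tell the copies apart. We prove that one further covariant operator per supersymmetry, quartic in the covariant derivatives, removes every degeneracy. Its eigenvalues on the repeated multiplets are given by explicit equations of degree at most four, so that a complete set of superprojectors is obtained in closed form. For $N=1$ the extra operator is needed for all superfields except symmetric traceless tensors and Weyl spinors. The two-form and gravitino superfields serve as examples.
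\end{abstract}

\section{Opening words}
In four dimensions any superfield can be split into irreducible pieces by known covariant projectors \cite{Sok,RitSok,SieGat}. In ten dimensions a complete splitting has been given, as far as we know, only for the scalar superfield, which contains the superspins 44, 84 and 128 once each \cite{KwoVil,HRS}. Hatcher, Restuccia and Stephany \cite{HRS} built its three projectors from the superspin tensor of Pasqua and Zumino \cite{PasZum}. They also isolated one multiplet inside a symmetric tensor superfield, and left open the general problem of superfields with indices. Here we solve that problem.

The obstacle is the repetition of superspins. In $D=4$ it is overcome by chirality, which is not available in $D=10$. As a question about tensor products it has an answer in principle, since Rybnikov proved that the Gaudin algebra at real parameters has simple spectrum on all multiplicity spaces \cite{Ryb}. For two factors of $SO(9)$ that algebra has twelve generators besides the Casimirs, of degree up to eight, and its spectrum is described implicitly by opers without monodromy. We show that supersymmetry needs just one operator of degree four, and we diagonalize it. The proof does not use \cite{Ryb}. Its main tool is the Jucys--Murphy elements of Nazarov \cite{Naz}, which were applied to ordinary spin projectors in \cite{IsaPod}.

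In section 2 we reduce the problem to $SO(9)$ and define the new operator. In section 3 we prove that its spectrum is simple and compute it. In section 4 we write the superprojectors and find exactly when Casimirs alone are enough. Section 5 contains the examples and section 6 the conclusions. Conventions and standard group theory are kept for two appendices.

\section{Massive supermultiplets inside a superfield}
Let $\Phi(x,\theta)$ be an $N=1$ superfield whose indices carry a finite dimensional irreducible representation $U$ of $Spin(9,1)$, with generators $M_{mn}$. For $P^2\neq0$ put $h_{mn}=\eta_{mn}-P_mP_n/P^2$ and
\begin{gather}
R_{mn}=h_m{}^ph_n{}^qM_{pq},\qquad
T^{mn}=\frac{P_p\,D\gamma^{mnp}D}{8P^2},\qquad C_{mn}=R_{mn}+T_{mn}.
\label{RTC}
\end{gather}
These tensors are transverse and commute with $P_m$ and $Q_a$. Hence any scalar made from them commutes with all of super Poincar\'e. At rest, $R_{ij}$ and $T_{ij}$ are two commuting sets of $SO(9)$ generators. Up to normalization, $C_{mn}$ is the superspin tensor of \cite{PasZum}.

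We write $V_\lambda$ for the irreducible representation of $Spin(9)$ with highest weight $\lambda$. We first recall the content of a superfield, following \cite{HRS}.

\medskip\noindent\textbf{Proposition}\\
At rest the values of $\Phi$ form the space $U\otimes S\otimes S_Q$, where $S\cong S_Q\cong44\oplus84\oplus128$ are the Clifford modules of $D_a$ and $Q_a$. The tensor $R$ acts on $U$ and $T$ acts on $S$. A subspace of $U\otimes S$ on which $C$ acts as $V_\mu$ determines an irreducible massive supermultiplet of superspin $\mu$.

\noindent\textbf{Proof}\\
The $D_a$ and $Q_a$ generate a nondegenerate Clifford algebra with 32 generators. It acts irreducibly on the $2^{16}$ functions of $\theta$, which gives the factorization. The generators that rotate $\theta$ have the same commutators with $D_a$ and $Q_a$ as the sum of $T_{ij}$ and its analogue built from $Q_a$. The difference is a constant, which vanishes because $so(9)$ is simple. The decomposition of $S$, and the fact that $V_\mu\otimes S_Q$ induces the irreducible multiplet of superspin $\mu$, are in section 2 of \cite{HRS}. \hfill$\square$

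\medskip
If $U$ has highest weight $(m_1,\dots,m_5)$, it contains once each $V_\lambda$ with
\begin{gather}
m_1\geq\lambda_1\geq m_2\geq\lambda_2\geq m_3\geq\lambda_3\geq m_4\geq\lambda_4\geq|m_5|,\qquad \lambda_\alpha-m_1\in\mathbb Z.
\label{branch}
\end{gather}
Letting $W$ run over 44, 84 and 128, we have
\begin{gather}
U\otimes S=\bigoplus_{\lambda,W,\mu}V_\mu\otimes\M(\lambda,W,\mu),\qquad
\M(\lambda,W,\mu)=\Hom_{Spin(9)}(V_\mu,V_\lambda\otimes W).
\label{dec}
\end{gather}
The labels $\lambda$, $W$ and $\mu$ are measured by the Casimirs $I_k(X)=\tr X^k$, $k=2,4,6,8$, of $X=R$, $T$ and $C$ respectively. All of them are constant on the multiplicity space $\M$.

To resolve $\M$ we couple the quadrupole moments of $R$ and $T$:
\begin{gather}
Y=R^{(2)}_{mn}\,T^{(2)mn},\qquad
X^{(2)}_{mn}=\hf\left[(X^2)_{mn}+(X^2)_{nm}\right]-\tfrac19h_{mn}I_2(X).
\label{Y}
\end{gather}
This operator is built from $R$ and $T$, so it commutes with their Casimirs. It is a scalar, so it commutes with $C$. It therefore acts on each $\M$, where it is Hermitian.

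\section{The missing label}
Let $\ep_1,\dots,\ep_4$ be the usual orthonormal basis of weights, and define
\begin{gather}
l_\alpha=\lambda_\alpha+\tfrac92-\alpha,\qquad c_\lambda=\sum_\alpha l_\alpha^2-21,\qquad
\chi(t)=\prod_{\alpha=1}^4(t^2-l_\alpha^2).
\end{gather}
Then $I_2=2c_\lambda$ on $V_\lambda$. The product $V_\lambda\otimes9$ contains once each $V_\nu$ with $\nu$ in a set $\Gamma(\lambda)$. This set consists of the dominant weights $\lambda\pm\ep_\alpha$, together with $\lambda$ itself if $\lambda_4>0$. We put
\begin{gather}
y_\nu=\hf(c_\nu-c_\lambda),\qquad\text{so that}\quad y_{\lambda\pm\ep_\alpha}=\hf\pm l_\alpha,\quad y_\lambda=0,
\end{gather}
and $q(y)=(y-4)(y-\hf)$. Rational functions are always taken in lowest terms.

\medskip\noindent\textbf{Theorem 1}\\
The operator $Y$ has simple spectrum on every space $\M(\lambda,W,\mu)$. This space has dimension at most one except in the following three cases, where the complete list of eigenvalues is as stated.

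(a) $W=44$ and $\mu=\lambda$. Then $Y=18u^2+\frac{153}2-4c_\lambda$, where $u$ runs over the positive solutions of
\begin{gather}
r(u):=\frac{(u+\hf)\,\chi(u+\hf)}{(u-\hf)\,\chi(u-\hf)}=1.
\label{ra}
\end{gather}

(b) $W=84$ and $\mu\in\Gamma(\lambda)$. Put $x=y_\mu$ and $\hat\chi(t)=\chi(t)/\big(t^2-(x-\hf)^2\big)$. Then $Y=6u^2+3x^2-\frac{15}2x-\frac{39}2-2c_\lambda$, where $u$ runs over the positive solutions of
\begin{gather}
r(u):=\frac{\hat\chi(u+\hf)}{\hat\chi(u-\hf)}=-1.
\label{rb}
\end{gather}

(c) $W=128$ and $\mu=\lambda+\hf\sum\sigma_\alpha\ep_\alpha$ is dominant, with $\sigma_\alpha=\pm1$. Define numbers $b_\nu\neq0$ by the partial fraction expansion
\begin{gather}
r(u):=\frac{u+\hf}{u}\prod_{\alpha=1}^4\frac{u-\sigma_\alpha l_\alpha+\hf}{u-\sigma_\alpha l_\alpha-\hf}
=1+\sum_\nu\frac{b_\nu}{u-y_\nu}.
\label{rc}
\end{gather}
Here $\nu$ runs over those of $\lambda$ and $\lambda+\sigma_\alpha\ep_\alpha$ that lie in $\Gamma(\lambda)$. Then $Y=9z-2c_\lambda$, where $z$ runs over the roots of
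\begin{gather}
\sum_\nu b_\nu\prod_{\nu'\neq\nu}\big(z-q(y_{\nu'})\big)=0.
\label{secc}
\end{gather}
These equations have degree at most four in $u^2$ or in $z$.

\medskip\noindent\textbf{Proof}\\
The dimension of $\M$ is at most the multiplicity of the weight $\mu-\lambda$ in $W$. The only repeated weights are $0$ in the 44, $0$ and $\pm\ep_\alpha$ in the 84, and $\hf(\pm1,\pm1,\pm1,\pm1)$ in the 128. The case $W=84$, $\mu=\lambda$, $\lambda_4=0$ also has $\dim\M\leq1$, by appendix B. This leaves (a), (b) and (c).

\medskip\noindent\textit{Reduction to one vector index.}
Regard $y_{ij}=4\delta_{ij}-R_{ij}$ as a Hermitian operator $y$ on $V_\lambda\otimes9$. Its eigenvalues are the distinct numbers $y_\nu$, so every invariant operator on this space is a polynomial $f(y)$. We write $f^t$ for the transpose in the vector indices, again a polynomial in $y$, and $\tr f=f(y)_{ii}$, which is a number. The commutation relations give $(R^2)_{ij}-(R^2)_{ji}=7R_{ij}$. Hence the symmetric part of $R^2$ is $R^2-\frac72R=q(y)$.

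Realize $W$ inside $9\otimes9$, $9\otimes9\otimes9$ or $9\otimes16$, with orthogonal projector $\Pi$. Let $y_1$ be $y$ acting on $V_\lambda$ and the first vector index. Equation (\ref{quad}) of appendix A gives
\begin{gather}
Y=\kappa_W\left(\Pi\,q(y_1)\,\Pi-\tfrac29c_\lambda\right),\qquad\kappa_{44}=18,\quad\kappa_{84}=\kappa_{128}=9.
\label{Yq}
\end{gather}

We shall use three facts. First, let $s_k$ exchange the vector indices $k$ and $k+1$, and let $e_k$ contract them and insert a Kronecker delta. Define
\begin{gather}
y_{k+1}=s_ky_ks_k+s_k-e_k.
\label{JM}
\end{gather}
Since $s-e$ is the spin-spin coupling of two vectors, $2y_k$ is the change in the Casimir $c$ when the $k$-th vector is added. So the $y_k$ commute, $y_j$ commutes with $s_k$ for $j\neq k,k+1$, and $(y_k+y_{k+1})e_k=e_k(y_k+y_{k+1})=0$. These are the relations of \cite{Naz}.

Second, put $G(u)=(u-y)^{-1}$ and $w(u)=\tr G(u)$. Appendix B shows that
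\begin{gather}
g(u):=uw(u)+u-\hf=(u+\hf)\frac{\chi(u+\hf)}{\chi(u-\hf)}.
\label{g}
\end{gather}
On the intertwiners $V_\lambda\to V_\lambda\otimes9\otimes9$, which are the tensors $f(y)_{ij}$, we have $y_2=-y_1$. Thus (\ref{JM}) reads
\begin{gather}
(yf)^t=-yf^t+\tr f-f.
\label{tr}
\end{gather}
Transposing $(u-y)G=1$ with this rule gives $(u+y)G^t=1+w-G$, that is,
\begin{gather}
G(u)^t=\frac{g(u)}{u}\,\frac1{u+y}-\frac1{2u}\,\frac1{u-y}.
\label{Gt}
\end{gather}

Third, let $H$ be a Hermitian matrix whose eigenspaces have dimension at most two, and let $v$ have a nonzero component in each of them. Then \emph{the compression of $H$ to $v^\perp$ has simple spectrum}. Indeed, an eigenvector $\xi$ obeys $(z-H)\xi=kv$ for some number $k$. If $z$ is not an eigenvalue of $H$, this fixes $\xi$ up to scale. If it is, projection on that eigenspace gives $k=0$, so $\xi$ lies in the intersection of the eigenspace with $v^\perp$, which has dimension at most one. By Cramer's rule the characteristic polynomial of the compression is proportional to
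\begin{gather}
\det(z-H)\,\langle v,(z-H)^{-1}v\rangle.
\label{cramer}
\end{gather}
When $H$ itself has simple spectrum, the eigenvalues of the compression lie strictly between those of $H$, and the eigenvectors are $(z-H)^{-1}v$.

\medskip\noindent\textit{The 44.}
Here $\M$ is the space of polynomials with $f^t=f$ and $\tr f=0$. For such $f$ we have $\tr(yf)=0$, because $R_{ij}$ is antisymmetric. Then (\ref{tr}) gives $(yf)^t=-yf-f$ and $(y^2f)^t=y^2f$. Hence $\Pi y_1\Pi=-\hf$. Also, $\M$ is an invariant subspace for the compression of $H=y^2$ to the traceless polynomials, and there $\Pi q(y_1)\Pi$ equals this compression plus $\frac{17}4$.

The numbers $y_\nu^2$ are distinct. An equality would need either $l_{\alpha-1}=l_\alpha+1$ with $\lambda+\ep_\alpha\in\Gamma(\lambda)$, or $l_4=\hf$ with $\lambda-\ep_4\in\Gamma(\lambda)$, and dominance forbids both. The third fact therefore applies, with $v=1$. The eigenvalues of the compression are the $u^2$ with $u>0$ and $w(u)=w(-u)$, and the eigenvectors are $f_u=G(u)-G(-u)$.

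The condition on $u$ says that $g(u)+g(-u)=-1$, while (\ref{g}) gives $g(u)g(-u)=\frac14-u^2$. Therefore $g(\pm u)=-\hf\pm\eta u$ with $\eta=1$ or $\eta=-1$. Substituting in (\ref{Gt}) we find $f_u^t=\eta f_u$. So $\M$ is spanned by the $f_u$ with $\eta=1$.

Now $r(u)=g(u)/(u-\hf)$ and $r(u)r(-u)=1$. If $\eta=1$ then $r(-u)=1$, and so $r(u)=1$. Conversely, if $r(u)=1$ and $u>0$, then $g(\pm u)=-\hf\pm u$. This gives $w(\pm u)=0$ and $\eta=1$. Equation (\ref{Yq}) now yields (a).

\medskip\noindent\textit{The 84.}
Write $\A=\Pi$ for the antisymmetrizer of three indices, and put $p=y_1^2+y_2^2+y_3^2$ and $Z=\A p\A$. Let $y^{(k)}$ be $y$ acting on the $k$-th index. By (\ref{JM}), $y_k-y^{(k)}$ is a sum of $k-1$ terms of the form $s-e$. Each acts as $-1$ on either side of $\A$. So on $\M$
\begin{gather*}
x=y_1+y_2+y_3=3\A y_1\A-3,\qquad Z=3\A y_1^2\A-6\A y_1\A+5,
\end{gather*}
and (\ref{Yq}) becomes
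\begin{gather}
Y=3Z-\tfrac{15}2x-\tfrac{39}2-2c_\lambda.
\label{YZ}
\end{gather}

We next compute $Z$. Let $t_{12},t_{13},t_{23}$ be the three contractions of a rank three tensor, and let $K$ send a vector $\psi_k$ to $\A(y_{ij}\psi_k)$. Relation (\ref{JM}) implies $[s_k,p]=2(e_ky_k-y_ke_k)$. Since $\A s_k=-\A$ and $\A e_k=0$, we obtain
\begin{gather*}
\A p(1+s_1)=2\A y_1e_1=2Kt_{12},\qquad
\A p(1+s_2)=2\A y^{(2)}e_2=2Kt_{23}.
\end{gather*}
The combination $t=t_{12}+t_{23}-t_{13}$ obeys $t(1+s_1)=2t_{12}$ and $t(1+s_2)=2t_{23}$. Thus $\A p-Kt$ changes sign under right multiplication by $s_1$ or $s_2$, and is unchanged by right multiplication by $\A$. As $t\A=0$, it follows that
\begin{gather}
Z=\A p-Kt.
\label{Z}
\end{gather}

Let $\phi_k$ be the intertwiner $V_\mu\to V_\lambda\otimes9$, so that $y\phi=x\phi$. Define
\begin{gather*}
\Psi_f=\A\big(f(y)_{ij}\phi_k\big)\in\M .
\end{gather*}
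On $f(y)_{ij}\phi_k$ we have $y_2=-y_1$ and $y_3=x$. Hence (\ref{Z}) gives
\begin{gather*}
Z\Psi_f=\Psi_{(2y^2+x^2)f}-\tau(f)\,\Psi_y,\qquad\tau(f)=\tr f+f(x)-f^t(x).
\end{gather*}
We take $f=G(u)$, in analogy with the one-magnon Bethe vectors of an open spin chain \cite{Skl}. Since $(u^2-y^2)G=u+y$ and $\Psi_1=0$, equations (\ref{g}) and (\ref{Gt}) give
\begin{gather}
(2u^2+x^2-Z)\Psi_G=\big(\tau(G)+2\big)\Psi_y=(F_1+F_2)\Psi_y,\label{bethe}\\
F_1=\frac{g(u)}u\,\frac{u+x-1}{u+x},\qquad F_2=\frac{u+\hf}u\,\frac{u-x+1}{u-x}.\nonumber
\end{gather}
The ratio $F_1/F_2$ is the function $r(u)$ of (\ref{rb}).

Define a linear form $\ell$ on $\M$ by $R_{ji}\Psi_{ijk}=\ell(\Psi)\phi_k$. If $f^t=-f$, then $3\Psi_f=f_{ij}\phi_k+f_{jk}\phi_i+f_{ki}\phi_j$, and (\ref{tr}) gives $(Rf)^t=-(y+3)f$. Therefore
\begin{gather*}
3\ell(\Psi_f)=\tr(Rf)-2(Rf)^t(x)=2(x+3)f(x)-\tr(yf).
\end{gather*}
For $f=G-G^t$ we have $\Psi_f=2\Psi_G$. Using $y^t=8-y$ and (\ref{Gt}),
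\begin{gather*}
\tr(yf)=(2u-8)w-18,\qquad f(x)=\frac{u+\hf}{u(u-x)}-\frac{g(u)}{u(u+x)}.
\end{gather*}
Eliminating $w$ by (\ref{g}) leaves $3\ell(\Psi_G)=(u+3)F_2-(u-3)F_1$. With (\ref{bethe}) we arrive at
\begin{gather}
3\,\ell\big((2u^2+x^2-Z)^{-1}\Psi_y\big)=\frac{(u+3)-(u-3)\,r(u)}{1+r(u)}.
\end{gather}
Where $r(u)=-1$ the numerator equals $2u$. Every positive solution of (\ref{rb}) is thus a pole, and gives an eigenvalue $2u^2+x^2$ of $Z$.

It remains to count these solutions. Consider the numbers $l_\beta$, omitting $l_\alpha$ if $\mu=\lambda\pm\ep_\alpha$. Split them into \emph{runs}, that is, maximal sets of the form $\{l,l+1,\dots,l'\}$. Let $n$ be the number of runs that do not contain $\hf$. Appendix B shows that $\dim\M\leq n$.

For $u>0$, $r(u)$ is the product of the following factors:
\begin{itemize}
\item one factor $(u-l+\hf)/(u-l'-\hf)$ for each run;
\item positive factors coming from the negative zeros of $\chi$;
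\item the factor $(u-1)/(u+1)$, if $\mu=\lambda$.
\end{itemize}
Different runs are at least two units apart, so the intervals $[l-\hf,l'+\hf]$ are disjoint. On the interval of a run with $l\geq1$, the function $r$ passes continuously from $0$ to $-\infty$. (If $\mu=\lambda$ and $l=1$, start from $u=1$.) Hence (\ref{rb}) has at least $n$ positive solutions. They give distinct eigenvalues in a space of dimension at most $n$. So $\dim\M=n$, the spectrum is simple, and (\ref{YZ}) gives (b).

\medskip\noindent\textit{The 128.}
Let $\mathcal N$ be the space of intertwiners $V_\mu\to V_\lambda\otimes9\otimes16$. The product $V_\lambda\otimes16$ contains $V_\mu$ once. Let $\phi$ be the normalized intertwiner and $v_i=\gamma_i\phi$. Then $\langle v,v\rangle=9$ and $\M=v^\perp\subset\mathcal N$.

Coupling $V_\lambda$ to the 9 first, we see that $y_1$ has on $\mathcal N$ the simple eigenvalues $y_\nu$, with $\nu$ as in (c).

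Now couple $V_\lambda$ to the 16 first. The intermediate weight $\pi$ is $\mu$, if $\mu_4>0$, or a dominant weight $\mu-\sigma_\alpha\ep_\alpha$. The spin-spin coupling of the 9 with the 16 is $\hf$ on the 128 and $-4$ on the 16, so it equals $\hf-\hf|v\rangle\langle v|$. The coupling of the 9 with $V_\lambda$ is $y_1-4$. The sum of the two has eigenvalues $\hf(c_\mu-c_\pi-8)$. Thus $y'=y_1-\hf|v\rangle\langle v|$ has the eigenvalue $-\hf$ for $\pi=\mu$, and $\sigma_\alpha l_\alpha-\hf$ for $\pi=\mu-\sigma_\alpha\ep_\alpha$. Moreover
\begin{gather}
\frac{\det(u-y')}{\det(u-y_1)}=1+\hf\langle v,(u-y_1)^{-1}v\rangle.
\label{det}
\end{gather}

The left side is the product in (\ref{rc}) with the factors of the absent $\nu$ and $\pi$ removed. Since $\mu$ is dominant, these absences occur exactly in the following pairs, where $a_\alpha$ are the Dynkin labels of $\lambda$ and $\alpha\leq3$.
\begin{center}
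\begin{tabular}{|l|c|c|c|}
\hline
Condition & Absent $\nu$ & Absent $\pi$ & Common value\\ \hline
$a_\alpha=0$, $\sigma_\alpha=\sigma_{\alpha+1}=1$ & $\lambda+\ep_{\alpha+1}$ & $\mu-\ep_\alpha$ & $l_\alpha-\hf$\\
$a_\alpha=0$, $\sigma_\alpha=\sigma_{\alpha+1}=-1$ & $\lambda-\ep_\alpha$ & $\mu+\ep_{\alpha+1}$ & $\hf-l_\alpha$\\
$a_4=0$ & $\lambda$ & $\mu-\ep_4$ & $0$\\
$a_4=1$, $\sigma_4=-1$ & $\lambda-\ep_4$ & $\mu$ & $-\hf$\\ \hline
\end{tabular}
\end{center}
These are also all the cases in which a zero of the product in (\ref{rc}) meets a pole. So (\ref{det}) equals $r(u)$ and every $y_\nu$ is a true pole. It follows that $v$ has a nonzero component, of squared norm $2b_\nu$, along each eigenvector of $y_1$.

As $q$ is quadratic, the eigenspaces of $H=q(y_1)$ have dimension at most two. The third fact shows that the spectrum on $\M$ is simple, and (\ref{cramer}) is proportional to the polynomial (\ref{secc}). This proves (c). \hfill$\square$

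\section{Superprojectors}
The Casimirs $I_2,I_4,I_6,I_8$ separate the irreducible representations of $so(9)$, and their values are given by (\ref{Ik}). For $\nu\neq\nu'$ let $I^{\nu\nu'}$ be the first of them that takes different values on $V_\nu$ and $V_{\nu'}$. For a finite list of weights define
\begin{gather}
\Proy_\nu(X)=\prod_{\nu'\neq\nu}\frac{I^{\nu\nu'}(X)-I^{\nu\nu'}(\nu')}{I^{\nu\nu'}(\nu)-I^{\nu\nu'}(\nu')}.
\end{gather}
For $X=R$ the list is (\ref{branch}). For $X=T$ it is 44, 84, 128. For $X=C$ it consists of the dominant weights obtained by adding a weight of $W$ to $\lambda$.

\medskip\noindent\textbf{Theorem 2}\\
For any $U$, label the multiplets by $\lambda$, $W$, a superspin $\mu$ occurring in $V_\lambda\otimes W$, and $j=1,\dots,\dim\M$. When $\dim\M>1$, let $Y_j$ be the eigenvalues given by Theorem 1. The operators
\begin{gather}
\Proy_{\lambda,W,\mu,j}=\Proy_\lambda(R)\,\Proy_W(T)\,\Proy_\mu(C)\prod_{j'\neq j}\frac{Y-Y_{j'}}{Y_j-Y_{j'}}
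\label{proj}
\end{gather}
are mutually orthogonal projectors that add up to the identity and commute with super Poincar\'e. On each massive orbit, (\ref{proj}) selects a single irreducible multiplet of superspin $\mu$.

For $N$ supersymmetries of any chiralities, without central charges, let $T_A$ be built from the $A$-th set of covariant derivatives. Put $C_0=R$ and $C_A=C_{A-1}+T_A$. The same conclusions hold for the products over $A=1,\dots,N$ of the operators (\ref{proj}) built from the triples $(C_{A-1},T_A,C_A)$, where the weight $\lambda$ of each step is the weight $\mu$ of the previous one.

\noindent\textbf{Proof}\\
At rest the first three factors select the summand $V_\mu\otimes\M$ of (\ref{dec}). By Theorem 1 the last factor is well defined and selects a line in $\M$, and these lines span $\M$. The Proposition gives irreducibility. By covariance the projector identities hold for all timelike $P$. They are rational in $P$, so they hold whenever $P^2\neq0$.

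For $N>1$ the space $U\otimes S$ is replaced by $U\otimes S^{\otimes N}$. The operators of the first $A-1$ steps commute with all components of $C_{A-1}$ and $T_A$, and hence with the operators of step $A$. By induction they select a single $V_\lambda$ in $U\otimes S^{\otimes(A-1)}$, on which $C_{A-1}$ plays the role of $R$. The case $N=1$ then applies to $V_\lambda\otimes S$. \hfill$\square$

\medskip
The last factor in (\ref{proj}) has degree at most three in $Y$, and all its coefficients are expressible by radicals. For $N=2$ the theorem covers every type IIA and type IIB superfield.

For a scalar superfield only $\Proy_W(T)$ remains, and we recover the construction of \cite{HRS} from the quartic Casimir. One entry there needs correction. The values $I_2=28$ and $I_4=644$ listed for the 84 belong to the 36; the correct ones are in table \ref{tab}. Since $I_2(T)=36$ on all of $S$, the shorter formula proposed in \cite{HRS} for $\Proy_{84}$ in terms of the quadratic Casimir does not hold.

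The extra label cannot be avoided, and its degree cannot be lowered.

\medskip\noindent\textbf{Theorem 3}\\
For $N=1$ the Casimirs of $R$, $T$ and $C$ separate all the multiplets in $\Phi$ if and only if $U$ is a symmetric traceless tensor, of any rank $\geq0$, or a Weyl spinor. For any other $U$, adding scalar polynomials of degree less than four in $R$ and $T$ does not suffice.

\noindent\textbf{Proof}\\
In the exceptional cases only $\lambda=(k,0,0,0)$ or $\lambda=(\hf,\hf,\hf,\hf)$ occurs, and $\Gamma(\lambda)$ has at most three elements. In case (a) the polynomials in $y$ then form a space of dimension at most three. For $\lambda\neq0$ it contains $1$ and $R$, which are orthogonal to $\M$, and for $\lambda=0$ it contains only constants. In case (b) we have $n\leq1$. In case (c) there are at most two poles. So $\dim\M\leq1$ throughout.

Any other $U$ contains $\lambda=(m_1,m_2,m_3,m_4)$, which is of neither form. If two of its Dynkin labels are nonzero, take all $\sigma_\alpha=1$ in (c). There are then $1+\#\{\alpha:a_\alpha>0\}\geq3$ poles. Otherwise the only nonzero label is $a_\beta$, with $\beta=2,3$, or with $\beta=4$ and $a_4\geq2$. Take $\sigma_\beta=-1$ and the other signs positive. The poles come from $\lambda+\ep_1$, $\lambda-\ep_\beta$ and $\lambda+\ep_{\beta+1}$, the last being replaced by $\lambda$ if $\beta=4$. In both situations $\dim\M\geq2$.

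Finally, scalars of degree at most three are combinations of traces. A cubic trace of antisymmetric matrices, two of which are equal, reduces to quadratic ones by the commutation relations. Such scalars are therefore linear in $1$, $I_2(R)$, $I_2(T)$ and $I_2(C)$, and are constant on $\M$. \hfill$\square$

\section{Application: Two-form and gravitino superfields}
The simplest superfield that needs $Y$ is an antisymmetric tensor $B_{mn}$, for which $U=36\oplus9$. Its only nontrivial multiplicity space comes from
\begin{gather*}
36\otimes128=16\oplus128\oplus128\oplus432\oplus576\oplus768\oplus2560.
\end{gather*}
Here $l=(\frac92,\frac72,\frac32,\frac12)$ and $c_\lambda=14$, and the superspin 128 has $\sigma=(1,-1,1,1)$. Equation (\ref{rc}) gives
\begin{gather*}
r(u)=\frac{(u+\hf)(u^2-16)}{(u-5)(u-2)(u+3)}=1+\frac{33/16}{u-5}+\frac2{u-2}+\frac{7/16}{u+3}.
\end{gather*}
The values of $q$ at the poles are $\frac92$, $-3$ and $\frac{49}2$. So (\ref{secc}) becomes $9z^2-206z+126=0$, and $Y=75\pm5\sqrt{379}$. The two superprojectors are
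\begin{gather}
\Proy_\pm=\frac12\,\Proy_{36}(R)\,\Proy_{128}(T)\,\Proy_{128}(C)\left(1\pm\frac{Y-75}{5\sqrt{379}}\right).
\end{gather}

This can be checked against the fact that $Y$ has zero trace on $V_\lambda\otimes W$. On the 16 and the 432, case (c) gives $Y=\frac{275}2$ and $-\frac{85}2$. The 576, 768 and 2560 each pass through a single $\nu$, so $Y=9q(y_\nu)-28$, which equals $\frac{25}2$, $-55$ and $\frac{25}2$. Indeed
\begin{gather*}
16\cdot\tfrac{275}2+128\cdot150-432\cdot\tfrac{85}2+(576+2560)\cdot\tfrac{25}2-768\cdot55=0.
\end{gather*}

A gamma-traceless gravitino superfield has $U=128\oplus16$. For $V_\lambda=128$ we have $l=(5,3,2,1)$ and $c_\lambda=18$. The product with the 84 contains the superspins 128 and 432 twice each, and case (b) gives
\begin{align*}
128:&\qquad16u^4-440u^2+1909=0,&Y&=27\pm9\sqrt{31},\\
432:&\qquad16u^4-384u^2+495=0,&Y&=27\pm\tfrac92\sqrt{201}.
\end{align*}

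The projectors also fit the quantization scheme of \cite{HRS} for the massive superparticle, which requires a super Poincar\'e invariant projector with $\Proy D_a\Proy=0$. Since $D_a$ is a spinor under $T$, it maps $44\oplus84$ into $128$ and conversely. Every projector (\ref{proj}) contains the factor $\Proy_W(T)$, so it satisfies this condition.

\section{Concluding words}
The massive superprojectors of ten dimensional supersymmetry are now known for every superfield. Besides the Casimirs they involve only the quadrupole coupling (\ref{Y}), used once for each supersymmetry. Theorem 1 gives the number of copies of each repeated superspin and the label of each copy.

As in four dimensions, the projectors contain inverse powers of $P^2$, and we make no claim about their massless limit. For $N>1$ they depend on an ordering of the supersymmetries and need not commute with R-symmetry. In $D=11$ the Clifford module contains much larger representations, and we do not know whether one extra label is enough there.

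\appendix
\section{Gamma matrices}
The metric is $\eta=\mathrm{diag}(-1,1,\dots,1)$. The $\gamma_i$ are real symmetric $16\times16$ matrices with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. We set $\gamma^i_{ab}=\gamma^{i\,ab}=(\gamma_i)_{ab}$ and $\gamma^0_{ab}=-\gamma^{0\,ab}=\delta_{ab}$. Antisymmetrized products have weight one. The covariant derivatives obey
\begin{gather*}
\{D_a,D_b\}=2P_m\gamma^m_{ab},\qquad\{D_a,Q_b\}=0.
\end{gather*}
For the opposite chirality, upper and lower spinor indices are exchanged.

Rotation generators are anti-Hermitian. They equal $L_{ij}=E_{ij}-E_{ji}$ on the 9, where $E_{ij}$ are matrix units, and $\hf\gamma_{ij}$ on the 16. At rest $d_a=D_a/\sqrt{P_0}$ obeys $\{d_a,d_b\}=2\delta_{ab}$, and (\ref{RTC}) reduces to $T_{ij}=\frac18d\gamma_{ij}d$, which has this normalization. The spin-spin coupling of two sets of generators is $\hf X_{ij}X'_{ji}$, and equals half the total Casimir $c$ minus half the individual ones.

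Let $B$ be a symmetric traceless matrix, and $B^{(k)}$ its action on the $k$-th vector index. We claim that on $W$
\begin{gather}
B_{ij}T^{(2)}_{ij}=\kappa_W\,\Pi B^{(1)}\Pi.
\label{quad}
\end{gather}
To see this, write $T$ as a sum over the indices of $W$ and expand $B_{ij}(T^2)_{ij}$. One vector index contributes $7B$, and a spinor index contributes zero. A pair of vector indices contributes
\begin{gather*}
2\left[(B^{(1)}+B^{(2)})s-B^{(1)}e-eB^{(1)}\right].
\end{gather*}
Hence $\kappa_{44}=14+4=18$ and $\kappa_{84}=21-12=9$. For the 128 the cross term is $B_{ij}(E_{ik}-E_{ki})\gamma_{kj}$. Put $\gamma_{kj}=\delta_{kj}-\gamma_j\gamma_k$ in its first part and $\gamma_{kj}=\gamma_k\gamma_j-\delta_{kj}$ in its second. Between gamma-traceless states this leaves $2B$, so $\kappa_{128}=7+2=9$.

\section{Some group theory}
The Dynkin labels of $\lambda$ are $a_\alpha=l_\alpha-l_{\alpha+1}-1$ for $\alpha\leq3$, and $a_4=2l_4-1$. By Schur's lemma,
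\begin{gather}
w(u)=\sum_{\nu\in\Gamma(\lambda)}\frac{\dim V_\nu}{\dim V_\lambda}\,\frac1{u-y_\nu},\qquad
I_k(\lambda)=\sum_{\nu\in\Gamma(\lambda)}\frac{\dim V_\nu}{\dim V_\lambda}\,(4-y_\nu)^k.
\label{Ik}
\end{gather}
Equation (\ref{g}) is the Perelomov--Popov formula \cite{PerPop}, written as in \cite{Naz}. To verify it, solve (\ref{g}) for $w$. The result vanishes at infinity and has only simple poles. Its residue at $u=\hf\pm l_\alpha\neq0$ is
\begin{gather*}
\frac{l_\alpha\pm1}{l_\alpha}\prod_{\beta\neq\alpha}\frac{(l_\alpha\pm1)^2-l_\beta^2}{l_\alpha^2-l_\beta^2}.
\end{gather*}
This is Weyl's formula for $\dim V_{\lambda\pm\ep_\alpha}/\dim V_\lambda$, and it vanishes for nondominant weights. The residue at $u=0$ is $1$ if $\lambda_4>0$ and $0$ otherwise. These agree with (\ref{Ik}).

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$W$ & $W\otimes9$ & $y_\nu$ & $I_2$ & $I_4$\\ \hline
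44 & $156+231+9$ & $6,\ 3,\ -5$ & 36 & 1404\\
84 & $594+126+36$ & $5,\ 1,\ -2$ & 36 & 684\\
128 & $576+432+128+16$ & $\frac{11}2,\ \frac72,\ 0,\ -\frac92$ & 36 & 931.5\\ \hline
\end{tabular}
\caption{The Casimirs of $T$.}\label{tab}
\end{center}
\end{table}

The theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} states that
\begin{gather}
\dim\M(\lambda,W,\mu)=\dim\{\xi\in W\text{ of weight }\mu-\lambda:\ E_\beta^{\,a_\beta+1}\xi=0,\ \beta=1,\dots,4\},
\end{gather}
where $E_\beta$ are the simple raising operators. This determines which superspins occur in Theorem 2.

We apply it to the 84. Take a weight basis $v_{\pm\beta},v_0$ of the 9 in which the nonzero actions are
\begin{gather*}
E_\beta v_{\beta+1}=v_\beta,\quad E_\beta v_{-\beta}=-v_{-\beta-1}\quad(\beta\leq3),\qquad E_4v_0=v_4,\quad E_4v_{-4}=-v_0.
\end{gather*}
A three-form of weight $\pm\ep_\alpha$ or $0$ is
\begin{gather*}
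\xi=\sum_\beta k_\beta\,v_*\wedge v_\beta\wedge v_{-\beta},
\end{gather*}
with $v_*=v_{\pm\alpha}$ and $\beta\neq\alpha$ in the first case, and $v_*=v_0$ in the second. If $a_\beta=0$ and both $\beta$ and $\beta+1$ appear in the sum, then $E_\beta\xi=0$ forces $k_\beta=k_{\beta+1}$. If $a_4=0$ and $v_*=v_{\pm\alpha}$ with $\alpha\neq4$, then $E_4\xi=0$ forces $k_4=0$. In case (b) the coefficients are thus constant along each run and vanish on a run that contains $\hf$. This gives $\dim\M\leq n$. Finally, if $a_4=0$ and $v_*=v_0$, then $E_4\xi=0$ forces $k_1=k_2=k_3=0$, so $\dim\M\leq1$.

\end{document}
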